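\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\def\lg{\langle} \def\rg{\rangle}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\bf\large The Product of Two Nilpotent Subgroups\\ In a Locally Finite Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G=AB$ be a locally finite group. We prove Sz\'ep's conjecture for this class: if $A$ and $B$ have nontrivial centers, then $G$ is not a nonabelian simple group. We then extend the Wielandt--Kegel theorem. If $A$ and $B$ are nilpotent, or only hypercentral, then $G$ is locally solvable, provided that for each $p\in\{2,3\}$ one of the two factors has a finite Sylow $p$-subgroup. If $A$ and $B$ are nilpotent of classes $c$ and $d$ and their elements have coprime orders, then $G$ is solvable of derived length at most $c+d$.
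\end{abstract}

\section{Introduction}
An expression $G=AB$, where $A$ and $B$ are subgroups, is called a {\it factorization} of $G$. The basic problem is to decide how much of the structure of $G$ is forced by that of the factors.

It\^o \cite{It} proved that $G$ is metabelian when both factors are abelian, and Douglas \cite{Do} proved that it is supersolvable when both are cyclic. For finite groups, Burnside's $p^aq^b$-theorem has two far-reaching extensions. By Wielandt \cite{Wi} and Kegel \cite{K61}, a product of two nilpotent groups is solvable. By Fisman and Arad \cite{FA}, a product of two groups with nontrivial centers is never nonabelian simple, as Sz\'ep had conjectured. Solvability criteria of this kind are the first step in explicit classifications, such as that of Du, Yu and Luo \cite{DYL} for the product of a generalized quaternion group and a cyclic group.

It\^o's theorem holds for infinite groups as well. The proofs of the Wielandt--Kegel and Fisman--Arad theorems depend on finiteness, and they do not pass even to locally finite groups. The reason is that a finite subgroup of $AB$ need not lie in a finite subgroup of the form $A_1B_1$ with $A_1\le A$ and $B_1\le B$. The closest earlier results known to us concern special classes of groups.
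(1) Linear groups: Kegel \cite{K65} obtained solvability theorems for factorized linear groups.
(2) Algebraic groups: Guralnick, Malle and Tiep \cite{GMT} proved the analogue of Sz\'ep's conjecture.
(3) Factors with an abelian subgroup of index at most $2$: Amberg and Sysak \cite{AS} proved solvability in several cases, including locally quaternion factors.
The monograph \cite{AFG} describes the general theory.

In this paper we treat arbitrary locally finite groups. There are three main theorems. The first establishes Sz\'ep's conjecture, in a stronger form when the group is infinite.

\begin{theorem}\label{main1}
Let $G=AB$ be a nonabelian simple locally finite group. Then $Z(A)=1$ or $Z(B)=1$. If $G$ is infinite, then one of $A$ and $B$ has no nontrivial finite normal subgroup.
\end{theorem}

In particular, no nonabelian simple locally finite group is a product of two nilpotent or hypercentral subgroups. The second theorem gives solvability. Recall that a periodic hypercentral group $A$ is the direct product of its Sylow subgroups $A_p$.

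\begin{theorem}\label{main2}
Let $G=AB$ be a locally finite group, where $A$ and $B$ are hypercentral. Suppose that, for each $p\in\{2,3\}$, at least one of $A_p$ and $B_p$ is finite. Then $G$ is locally solvable.
\end{theorem}

The third theorem is Wielandt's coprime theorem for locally finite groups, with the bound of Hall and Higman \cite{HH}. It has no restriction on the primes $2$ and $3$.

\begin{theorem}\label{main3}
Let $G=AB$ be a locally finite group, where $A$ and $B$ are nilpotent of classes at most $c$ and $d$, and no prime is the order of an element of both $A$ and $B$. Then $G$ is solvable of derived length at most $c+d$.
\end{theorem}

\begin{rem}
The second assertion of Theorem~\ref{main1} fails for finite groups, since $A_5=A_4C_5$. It also fails if $G$ is only a finite union of double cosets $AgB$. For example, take $A=B$ to be the centralizer of a $3$-cycle in an infinite alternating group.
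\end{rem}

\begin{rem}
We do not know whether the hypothesis on the primes $2$ and $3$ can be removed from Theorem~\ref{main2}. Without it we obtain only the nonsimplicity given by Theorem~\ref{main1}. The hypothesis enters because Proposition~\ref{BS} fails for these two primes.
\end{rem}

The proofs depend on the classification of finite simple groups. Section~2 collects the results we quote, and Sections 3--5 prove the three theorems in order.

\section{Preliminaries}
\subsection{Notation}
Groups act on the right. We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$, and $x^H$ is the set of conjugates of $x$ by elements of $H$. For a set $\pi$ of primes, $O_\pi(G)$ is the largest normal $\pi$-subgroup of $G$. A group is {\it linear} if it has a faithful finite-dimensional representation over a field. It is {\it finitary} if it has a faithful representation in which every $g-1$ has finite rank.

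Subgroups and quotients of hypercentral groups are hypercentral. Such a group is locally nilpotent, and each of its nontrivial normal subgroups meets the center nontrivially.

\subsection{Elementary facts and known results}
The following standard observation is used throughout.

\begin{lem}\label{pairs}
Let $G=AB$, $X\trianglelefteq A$ and $Y\trianglelefteq B$. For every $g\in G$ the pair $(X^g,Y)$ is conjugate to $(X,Y)$. If $x\in Z(A)$ and $y\in Z(B)$, then $(x^g,y)$ is conjugate to $(x,y)$.
\end{lem}
\demo Write $g=ab$ and conjugate by $b$. \qed

\begin{prop}\label{finite}
Let $G=AB$ be finite.
\begin{enumerate}
\item[\rm(1)] {\rm\cite{Wi,K61}} If $A$ and $B$ are nilpotent, then $G$ is solvable, and $A_pB_p$ is a Sylow $p$-subgroup of $G$ for every prime $p$.
\item[\rm(2)] {\rm\cite{FA}} If $Z(A)\ne1$ and $Z(B)\ne1$, then $G$ is not nonabelian simple.
\end{enumerate}
\end{prop}

\begin{prop}[Kegel; see \cite{KW,Ha}]\label{cover}
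Let $E$ be a finite subgroup of an infinite simple locally finite group. Then there are a finite subgroup $F\ge E$ and a maximal normal subgroup $M$ of $F$ with $E\cap M=1$.
\end{prop}

\begin{prop}[Belyaev, Borovik, Hartley--Shute, Thomas; see \cite{HS,Th}]\label{linear}
An infinite simple locally finite linear group $S$ is a group of Lie type over an infinite locally finite field.
\end{prop}

Thus $S=\hat S/Z(\hat S)$, where $\hat S$ is Zariski dense in a simply connected simple algebraic group $H$. Moreover, $\hat S$ is an ascending union of fixed-point groups $H^\sigma$ of Steinberg endomorphisms $\sigma$. In characteristic $2$ we use type $C_n$ in place of $B_n$, which gives the same abstract groups.

\begin{prop}{\rm\cite{Ha}}\label{hall}
A simple locally finite group that is finitary but not linear is one of the following:
\begin{enumerate}
\item[\rm(1)] an infinite alternating group;
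\item[\rm(2)] the finitary symplectic, special unitary or orthogonal ($\Omega$) group of a nondegenerate form on an infinite-dimensional space over a locally finite field;
\item[\rm(3)] the finitary special linear group of a nondegenerate pairing of two such spaces.
\end{enumerate}
\end{prop}

\begin{prop}{\rm\cite[Theorem 1.1]{GMT}}\label{GMT}
Let $H$ be a simple algebraic group over an algebraically closed field of characteristic $p$, and let $x,y\in H$ be noncentral. Suppose that $x^Hy^H$ is a finite union of conjugacy classes. Then, up to isogeny and interchange of $x$ and $y$, one of the following holds.
\begin{enumerate}
\item[\rm(1)] $H=G_2$ and $x$ is a long root element. Either $p=3$ and $y$ is a short root element, or $p\ne3$ and $y$ has order $3$ and centralizer ${\rm SL}_3$.
\item[\rm(2)] $H=F_4$ and $x$ is a long root element. Either $p=2$ and $y$ is a short root element, or $p\ne2$ and $y$ is an involution with centralizer $B_4$.
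\item[\rm(3)] $H={\rm Sp}_{2n}$ with $n\ge2$, $\pm x$ is a long root element, and $y$ is an involution. If $p=2$, then $(vy,v)=0$ for all vectors $v$.
\item[\rm(4)] $H={\rm SO}_{2n+1}$ with $n\ge2$ and $p\ne2$, $-x$ is a reflection, and $y$ is unipotent with Jordan blocks of size at most $2$.
\end{enumerate}
\end{prop}

\begin{prop}{\rm\cite[Section 8]{GMT}}\label{BS}
Let $F$ be a finite group, $p\ge5$ a prime, and $x,y\in F$ elements of order $p$. Suppose that $\lg x^g,y\rg$ is a $p$-group for all $g\in F$. Then
\begin{enumerate}
\item[\rm(1)] if $\lg x^F\rg=\lg y^F\rg$, this subgroup is a $p$-group;
\item[\rm(2)] $F$ is not almost simple.
\end{enumerate}
\end{prop}

\section{Proof of Theorem~\ref{main1}}
The main step is the following result on two conjugacy classes, which is used again in Section~4.

\begin{prop}\label{two}
Let $S$ be an infinite simple locally finite group, and let $x,y\in S\setminus\{1\}$. Suppose that the orders of the elements $x^sy$, for $s\in S$, are bounded. Then $S$ is finitary, and some conjugate of $x$ commutes with $y$.
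\end{prop}

It is proved in Lemmas \ref{support}--\ref{lie}. For an element $x$ of a finite alternating group, let $\nu(x)$ be the number of points it moves. For an element of a finite simple classical group with natural module $V$, lift it to an element $x$ of the quasisimple classical group, and let $\nu(x)$ be the least rank of $x-\lambda$ over all scalars $\lambda$. Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic groups.

The next lemma is of the kind used in the study of mixed identities, see \cite{BST}. We give a direct proof.

\begin{lem}\label{support}
Let $n\ge2$, and let $T$ be a finite simple alternating or classical group. If $x,y\in T$ satisfy $\nu(x),\nu(y)\ge16n+28$, then $x^ty$ has order at least $n$ for some $t\in T$.
\end{lem}
\demo Suppose first that $T$ is classical, and work with lifts acting on $V$.

\medskip
{\it Step 1: There is a subspace $W$ with $\dim W\ge4n+7$ and $W\cap Wx=0$.}

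Choose $W$ maximal subject to $W\cap Wx=0$. Put $U=W+Wx$, and let $C$ be a complement to $U$ in $V$. By maximality, $vx\in\lg v\rg+U$ for every $v\in C$. So the map induced by $x$ from $C$ to $V/U\cong C$ preserves every line, and is therefore a scalar $\lambda$. Hence $C(x-\lambda)\le U$, which gives $\nu(x)\le2\dim U=4\dim W$.

\medskip
{\it Step 2: There are $u_1,\dots,u_n$ such that the $2n$ vectors $u_i,u_ix$ form a basis of a totally singular subspace.}

For the linear groups, every subspace counts as totally singular. It suffices to choose linearly independent $u_i\in W$ satisfying the orthogonality conditions. Suppose that $u_1,\dots,u_i$ have been chosen, where $i<n$. The $3i$ linear conditions
$$(u,u_j)=(u,u_jx)=(ux,u_j)=0\qquad(j\le i)$$
hold on a subspace of $W$ of dimension at least $7$ that meets $\lg u_1,\dots,u_i\rg$ trivially. In this subspace we need a nonzero singular vector $u$ with $(u,ux)=0$. These are at most three homogeneous quadratic equations over a finite field, namely the fixed field in the unitary case. By Chevalley's theorem they have a nonzero solution, which we take as $u_{i+1}$.

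\medskip
{\it Step 3: Choice of $t$.}

Choose $w_1,\dots,w_n$ for $y$ in the same way, and read subscripts modulo $n$. By Witt's theorem there is an isometry $t$ with
$$u_it=w_{i-1}y,\qquad (u_ix)t=w_i\qquad(1\le i\le n).$$
Since $\dim V\ge8n+14$, we can adjust $t$ on a nondegenerate subspace orthogonal to these vectors so that it lies in the quasisimple group. For the linear groups we adjust it on a complement. Now
$$(w_{i-1}y)\,t^{-1}xty=w_iy.$$
So $x^ty$ permutes $n$ independent vectors cyclically, and its image in $T$ has order at least $n$.

\medskip
If $T$ is alternating, choose $n$ disjoint pairs $\{u_i,u_ix\}$ of moved points. This is possible because each chosen pair excludes at most three further choices of $u$. Do the same for $y$, define $t$ by the formulas of Step~3, and use two spare points to make $t$ even. Then $x^ty$ has a cycle of length $n$. \qed

\begin{lem}\label{finitary}
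Under the hypotheses of Proposition~\ref{two}, $S$ is finitary.
\end{lem}
\demo We use the ultraproduct method of \cite{Ha}. For each finite subgroup $E$ containing $x$ and $y$, choose $F_E$ and $M_E$ as in Proposition~\ref{cover}, and put $T_E=F_E/M_E$. Take an ultrafilter on these subgroups that contains $\{E\mid E\ge E_0\}$ for every finite $E_0\le S$. Then $S$ embeds in the ultraproduct of the simple groups $T_E$, and $|T_E|\to\infty$.

If almost all $T_E$ are of Lie type and bounded rank, they have faithful representations of bounded degree, and so $S$ is linear. Otherwise, almost all $T_E$ are alternating, or almost all are classical, with degree or dimension tending to infinity.

Every $t\in T_E$ lifts to $F_E\le S$. So the orders of the elements $x^ty$ in $T_E$ are bounded independently of $E$. By Lemma~\ref{support}, one of $\nu(x)$ and $\nu(y)$ is bounded along the ultrafilter. The elements of $S$ with this property form a normal subgroup, which is therefore $S$.

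In the alternating case, $S$ acts faithfully by permutations of finite support on the ultraproduct of the natural sets. In the classical case, $S$ embeds in ${\rm PGL}(V)$, where $V$ is the ultraproduct of the natural modules. As $V$ has infinite dimension, each element of $S$ has exactly one lift that differs from the identity by a map of finite rank. These lifts form a group isomorphic to $S$. In both cases $S$ is finitary. \qed

\begin{lem}\label{disjoint}
Let $S$ be a simple locally finite group that is finitary but not linear, and let $X,Y\le S$ be finite. Then $[X^s,Y]=1$ for some $s\in S$.
\end{lem}
\demo Apply Proposition~\ref{hall}. In an alternating group, move the support of $X$ off that of $Y$.

In a group defined by a form, $\lg X,Y\rg$ acts trivially on $U^\perp$ for some finite-dimensional nondegenerate subspace $U$. (In characteristic $2$, an orthogonal group whose bilinear form has a radical is regarded as symplectic.) The space $U^\perp$ contains hyperbolic subspaces of arbitrarily large dimension, and hence an isometric copy $U'$ of $U$. By Witt's theorem, a finitary isometry $s$ maps $U$ to $U'$. After adjusting $s$ on a further orthogonal summand, we have $s\in S$. Then $X^s$ and $Y$ act on mutually orthogonal summands, so they commute.

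For a pairing, the same argument applies with a nondegenerate pair of finite-dimensional subspaces in place of $U$. \qed

\begin{lem}\label{lie}
Under the hypotheses of Proposition~\ref{two}, suppose that $S$ is linear. Then some conjugate of $x$ commutes with $y$.
\end{lem}
\demo Let $H$ and $\hat S$ be as after Proposition~\ref{linear}, and lift $x$ and $y$ to a subgroup $H^\sigma\le\hat S$. For some $e\ge1$ we have $(x^hy)^e=1$ for all $h\in\hat S$. By density, this holds for all $h\in H$. The elements of $H$ of order dividing $e$ form finitely many classes. Indeed, their semisimple parts do, and a reductive group has finitely many unipotent classes. So Proposition~\ref{GMT} applies. The conclusion is symmetric in $x$ and $y$, and we may use the labelling of that proposition.

\medskip
{\it Case 1: One of (1)--(3) holds.}

Up to a central factor, $x$ lies in a unique long root subgroup. Since $\sigma$ fixes $x$, it preserves root lengths and stabilizes this subgroup. The normalizer of a long root subgroup is parabolic, hence connected. So by the Lang--Steinberg theorem, all $\sigma$-stable long root subgroups are conjugate under $H^\sigma$. It therefore suffices to find one that is centralized by $y$.

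If $y$ is unipotent, then by Sylow's theorem it lies in the unipotent radical of a $\sigma$-stable Borel subgroup. The highest root subgroup of that radical is central in it and $\sigma$-stable, as required.

If $y$ is semisimple, then $C_H(y)$ has a $\sigma$-stable simple factor whose long root subgroups are long root subgroups of $H$. This factor is $A_2$ in (1), $B_4$ in (2), and the symplectic group of an eigenspace of $y$ in (3). Take the highest root subgroup of a $\sigma$-stable Borel subgroup of this factor.

\medskip
{\it Case 2: (4) holds.}

We work in $\Omega(V)=\Omega_{2n+1}(q)$ with quadratic form $Q$, and write $x=-r_v$, where $r_v$ is the reflection in $v$. The group $\Omega(V)$ is transitive on the vectors of norm $Q(v)$. So it suffices to show that $y$ fixes such a vector.

The subspace $U=V(y-1)$ is totally singular, and the fixed space of $y$ is $U^\perp$. Jordan blocks of even size occur with even multiplicity, so $\dim U=2r$ for some $r$. The space $U^\perp/U$ is nondegenerate of dimension $2n+1-4r$. If this is at least $3$, then the space represents $Q(v)$ and we are done.

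Otherwise $n=2r$. Let $u\in U^\perp$ be nonsingular. Then $u^\perp$ has dimension $2n$ and contains $U$, so it is of plus type. The spinor norm of $x$ is the discriminant of $v^\perp$, which is therefore a square. Since $n$ is even, $v^\perp$ is also of plus type. Hence $Q(u)/Q(v)$ is a square, and a multiple of $u$ is the required vector. \qed

Proposition~\ref{two} follows from Lemmas \ref{finitary}--\ref{lie}.

\medskip
\noindent{\bf Proof of Theorem~\ref{main1}}\hskip10pt
The finite case is Proposition~\ref{finite}(2). A periodic group with nontrivial center has a nontrivial finite normal subgroup, so it remains to prove the second assertion.

Suppose that $G$ is infinite, and that $X\trianglelefteq A$ and $Y\trianglelefteq B$ are finite and nontrivial. By Lemma~\ref{pairs}, the order of $\lg X^g,Y\rg$ does not depend on $g$. So Proposition~\ref{two} applies to all nontrivial $x\in X$ and $y\in Y$. In particular, $G$ is finitary.

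If $G$ is not linear, then $[X^g,Y]=1$ for some $g$ by Lemma~\ref{disjoint}, and hence for all $g$ by Lemma~\ref{pairs}. Thus $Y$ centralizes $\lg X^G\rg=G$, a contradiction.

Suppose that $G$ is linear. Let $f(g)$ be the number of commuting pairs of nontrivial elements in $X^g\times Y$. By Lemma~\ref{pairs}, $f$ is constant, and by Proposition~\ref{two} it is positive. On the other hand, for noncentral $x,y\in H$, the condition $[x^h,y]\in Z(H)$ defines a proper closed subset of the irreducible variety $H$. Finitely many such subsets cannot cover the dense subgroup $\hat S$. So $f(g)=0$ for some $g\in G$, a contradiction. \qed

\section{Proof of Theorem~\ref{main2}}
The proof consists of four lemmas. The first shows that central elements of the two factors do lie in a subgroup to which the finite theory applies.

\begin{lem}\label{pgroup}
Let $G=AB$ be locally finite, where $A$ and $B$ are locally nilpotent. Let $x\in Z(A)$ and $y\in Z(B)$ be $p$-elements. Then $\lg x^g,y\rg$ is a $p$-group for every $g\in G$.
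\end{lem}
\demo By Lemma~\ref{pairs}, it suffices to consider the finite group $D=\lg x,y\rg$. Let $w\in D$, and write $w=ab$ with $a\in A$ and $b\in B$. Then
$$D^b=\lg x^{b},y\rg=\lg x^{w},y\rg\le D.$$
So $b$ normalizes $D$, and therefore so does $a$. Put
$$X=DN_A(D)\cap DN_B(D),\qquad A_1=X\cap A,\qquad B_1=X\cap B.$$
Then $X=A_1D=B_1D$. In the factorization $w=ab$ above, both $a$ and $b$ lie in $X$. Thus $D\subseteq A_1B_1$, and so $X=A_1B_1$.

Both $A_1$ and $B_1$ have finite index in $X$, and hence so does the core $K$ of $A_1\cap B_1$ in $X$. The finite group $X/K$ is a product of two nilpotent subgroups, which contain $xK$ and $yK$ respectively. By Proposition~\ref{finite}(1), $DK/K$ is a $p$-group. Since $K\le A\cap B$, both $x$ and $y$ centralize $K$. So $D$ is a central extension of a $p$-group, and is nilpotent. As it is generated by $p$-elements, it is a $p$-group. \qed

\begin{lem}\label{reduce}
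If Theorem~\ref{main2} is false, then it has a counterexample $G=AB$ with a minimal normal subgroup $N$ such that
\begin{enumerate}
\item[\rm(1)] $N$ contains a nontrivial finite perfect subgroup $F_0$;
\item[\rm(2)] $C_G(N)=1$;
\item[\rm(3)] $G=AN=BN$.
\end{enumerate}
\end{lem}
\demo A counterexample contains a nontrivial finite perfect subgroup $F_0$. As in \cite{AFG}, call a subgroup $H$ {\it factorized} if $ab\in H$ with $a\in A$ and $b\in B$ implies $a\in H$. Such a subgroup satisfies $H=(A\cap H)(B\cap H)$, and every intersection of factorized subgroups is factorized. The hypotheses of the theorem pass to factorized subgroups and to quotients. So we may assume that no proper factorized subgroup contains $F_0$.

Put $N=\lg F_0^G\rg$, a perfect group. The subgroup $AN\cap BN$ is factorized and contains $F_0$, which gives (3). Since $F_0$ is finite, Zorn's lemma gives a normal subgroup $M$ of $G$ that is maximal subject to $M<N$. The chief factor $N/M$ is perfect, so its center is trivial. Hence $C=C_G(N/M)$ satisfies $C\cap N=M$. Now $G/C$ and $NC/C$ satisfy (1)--(3). \qed

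For the rest of this section, $G$, $N$ and $F_0$ are as in Lemma~\ref{reduce}. By (2), every nontrivial normal subgroup of $G$ contains $N$.

\begin{lem}\label{five}
For every prime $p\ge5$, one of $A_p$ and $B_p$ is trivial.
\end{lem}
\demo Suppose that both are nontrivial.

\medskip
{\it Case 1: $A_p\cap N=B_p\cap N=1$.}

By (3), both $A_p$ and $B_p$ map isomorphically onto the Sylow $p$-subgroup of $G/N$. So there are $x\in Z(A)$ and $y\in Z(B)$ of order $p$ with $xN=yN$. Both have normal closure $N\lg x\rg$ in $G$. Hence there is a finite subgroup $F$ containing $x$ and $y$ such that
$$F_0\le\lg x^F\rg=\lg y^F\rg.$$
By Lemma~\ref{pgroup} and Proposition~\ref{BS}(1), this subgroup is a $p$-group, a contradiction.

\medskip
{\it Case 2: One of the two intersections is nontrivial.}

By symmetry, assume that $A_p\cap N\ne1$. Choose $x\in Z(A)\cap N$ and $y\in Z(B)$ of order $p$. Since $G=AN$, we have $x^G=x^N$, and so $N=\lg x^N\rg$. Choose $n,m\in N$ with
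$$x^y=x^n,\qquad v:=[m,y]\ne1.$$
There is a finite subgroup $E\le N$ containing $x,n,m,v$ such that $v\in\lg x^E\rg$. Since $N=\lg F_0^G\rg=\lg v^G\rg$, there is a finite subgroup $F$ containing $E$, $F_0$ and $y$ such that
$$E\le L:=\lg F_0^F\rg=\lg v^F\rg.$$
Let $L/K$ be a chief factor of $F$. As $L$ is perfect, $L/K=T_1\times\dots\times T_r$ with each $T_i$ nonabelian simple. For $g\in L$, write $g_i$ for its component in $T_i$.

We have $v\notin K$, so we may assume that $v_1\ne1$. Then $x_1\ne1$, because $v\in\lg x^L\rg$. Also $y$ does not centralize $T_1$, because $v=[m,y]$ with $m\in L$.

Suppose that $y$ normalizes $T_1$. Then $x$ and $y$ induce elements of order $p$ in the almost simple group induced by $N_F(T_1)$ on $T_1$. By Lemma~\ref{pgroup}, this contradicts Proposition~\ref{BS}(2).

So we may assume that $T_1^y=T_2\ne T_1$. Since $x^y=x^n$ with $n\in L$, we have $x_2\ne1$. For every $g\in L$, the $p$-group $\lg x^g,y\rg$ contains $\lg x^g,x^{gy}\rg$, whose projection to $T_2$ is
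$$\lg x_2^{g_2},\ (x_1^{g_1})^y\rg.$$
Here $g_1$ and $g_2$ can be chosen independently. This contradicts Proposition~\ref{BS}(2) for the simple group $T_2$. \qed

\begin{lem}\label{last}
No group $G$ as in Lemma~\ref{reduce} exists.
\end{lem}
\demo By (3), the Sylow $p$-subgroup of $G/N$ is a quotient of both $A_p$ and $B_p$. It is trivial for $p\ge5$ by Lemma~\ref{five}, and finite for $p=2,3$ by hypothesis. So $G/N$ is finite.

It follows that $N$ is the normal closure in $N$ of a finite set, and so it has a maximal normal subgroup. This subgroup has finitely many $G$-conjugates, and their intersection is trivial. Hence $N=S_1\times\dots\times S_r$, where the $S_i$ are isomorphic nonabelian simple groups. By Proposition~\ref{finite}(1), $G$ is infinite, and so each $S_i$ is infinite.

If $A\cap N=1$, then $A$ is finite and $B$ has finite index. The core of $B$ is then nontrivial and contains $N$, contrary to the local nilpotency of $B$. So $A\cap N\ne1$, and likewise $B\cap N\ne1$. Choose nontrivial elements
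$$x\in Z(A)\cap N,\qquad y\in Z(B)\cap N.$$
By Lemma~\ref{pairs}, the order of $x^gy$ does not depend on $g$. Apply Proposition~\ref{two} in each $S_i$ in which both $x$ and $y$ have nontrivial components. This gives $g\in N$ with $[x^g,y]=1$. By Lemma~\ref{pairs} again, $y$ commutes with every conjugate of $x$. So $y$ centralizes $N$, contrary to (2). \qed

Theorem~\ref{main2} follows from Lemmas \ref{reduce} and \ref{last}.

\section{Proof of Theorem~\ref{main3}}
Let $G=AB$ be as in the theorem, and let $\pi$ be the set of prime orders of elements of $A$. Then $A$ is a $\pi$-group and $B$ is a $\pi'$-group. By Theorem~\ref{main2}, $G$ is locally solvable. It remains to adapt the argument of Hall and Higman \cite{HH}.

\begin{lem}\label{center}
We have $O_\pi(G)\le A$. If $O_{\pi'}(G)=1$, then $Z(A)\le O_\pi(G)$.
\end{lem}
\demo If $ab\in O_\pi(G)$ with $a\in A$ and $b\in B$, then $b$ lies in the $\pi$-group $AO_\pi(G)$, and so $b=1$. This proves the first assertion, which holds equally in every quotient of $G$.

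Every chief factor of a locally solvable group is abelian \cite[Section 12.5]{Ro}. So each chief factor of $G$ is a $p$-group for some prime $p$. Let $C$ be the intersection of the centralizers of the chief factors that are $\pi$-groups. Such a factor $H/K$ lies in $AK/K$ by the first assertion. Hence $Z(A)\le C$.

Let $F\le C$ be finite, and intersect $F$ with a chief series of $G$, of arbitrary order type. We obtain a normal series of $F$ in which each factor is either a $\pi'$-group or a central $\pi$-group. So $F$ is $p$-nilpotent for every $p\in\pi$, and has a normal Hall $\pi'$-subgroup. Consequently the $\pi'$-elements of $C$ form a normal subgroup of $G$. If $O_{\pi'}(G)=1$, then $C$ is a $\pi$-group, and the second assertion follows. \qed

We now use induction on $c+d$. If one factor is trivial, the result is clear. The group $G$ embeds in
$$G/O_{\pi'}(G)\times G/O_\pi(G).$$
By the symmetry between $(A,\pi)$ and $(B,\pi')$, we may therefore assume that $O_{\pi'}(G)=1$. Put $P=O_\pi(G)$. Lemma~\ref{center} gives $Z(A)\le P\le A$, and so $Z(A)\le Z(P)$. The subgroup $Z(P)$ is abelian and normal in $G$. In $G/Z(P)$ the two factors have classes at most $c-1$ and $d$. By induction, this quotient has derived length at most $c+d-1$. Hence $G$ has derived length at most $c+d$. \qed

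\begin{thebibliography}{99}
\bibitem{AFG} B. Amberg, S. Franciosi and F. de Giovanni, {\it Products of Groups}, Clarendon Press, Oxford, 1992.
\bibitem{AS} B. Amberg and Y. P. Sysak, On products of groups with abelian subgroups of small index, {\it J. Group Theory} 20 (2017), 1061--1072.
\bibitem{BST} H. Bradford, J. Schneider and A. Thom, The length of mixed identities for finite groups, preprint, 2023.
\bibitem{Do} J. Douglas, On the supersolvability of bicyclic groups, {\it Proc. Nat. Acad. Sci. U.S.A.} 47 (1961), 1493--1495.
\bibitem{DYL} S. Du, H. Yu and W. Luo, The product of a generalized quaternion group and a cyclic group, arXiv:2305.08617.
\bibitem{FA} E. Fisman and Z. Arad, A proof of Szep's conjecture on nonsimplicity of certain finite groups, {\it J. Algebra} 108 (1987), 340--354.
\bibitem{GMT} R. M. Guralnick, G. Malle and P. H. Tiep, Products of conjugacy classes in finite and algebraic simple groups, {\it Adv. Math.} 234 (2013), 618--652.
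\bibitem{Ha} J. I. Hall, Periodic simple groups of finitary linear transformations, {\it Ann. of Math.} 163 (2006), 445--498.
\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, {\it Proc. London Math. Soc.} 6 (1956), 1--42.
\bibitem{HS} B. Hartley and G. Shute, Monomorphisms and direct limits of finite groups of Lie type, {\it Quart. J. Math. Oxford} 35 (1984), 49--71.
\bibitem{It} N. It\^o, \"Uber das Produkt von zwei abelschen Gruppen, {\it Math. Z.} 62 (1955), 400--401.
\bibitem{K61} O. H. Kegel, Produkte nilpotenter Gruppen, {\it Arch. Math.} 12 (1961), 90--93.
\bibitem{K65} O. H. Kegel, On the solvability of some factorized linear groups, {\it Illinois J. Math.} 9 (1965), 535--547.
\bibitem{KW} O. H. Kegel and B. A. F. Wehrfritz, {\it Locally Finite Groups}, North-Holland, Amsterdam, 1973.
\bibitem{Ro} D. J. S. Robinson, {\it A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.
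\bibitem{Th} S. Thomas, The classification of the simple periodic linear groups, {\it Arch. Math.} 41 (1983), 103--116.
\bibitem{Wi} H. Wielandt, \"Uber Produkte von nilpotenten Gruppen, {\it Illinois J. Math.} 2 (1958), 611--618.
\end{thebibliography}
\end{document}
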